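\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ch}{\mathfrak a^+}
\newcommand{\cch}{\overline{\mathfrak a^+}}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\title{Fisher--KPP fronts on symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
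\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation with compactly supported data on an arbitrary nonflat symmetric space of nonpositive curvature. When the growth rate exceeds the bottom of the spectrum, we locate every level set up to a bounded error, uniformly in direction. The position is an explicit function of the Cartan projection. In rank $\ell$, the logarithmic delay along a regular geodesic has the coefficient $\ell/2+1$. Along a singular geodesic the coefficient is $\ell/2+p$, where $p$ is the degree of the positive harmonic function of a polyhedral cone. This degree increases continuously and strictly with the growth rate. Our formula also describes all transitions between regular and singular directions. In rank at least two, the farthest invaded points are governed by a singular coefficient. The proof inverts time, which turns the region ahead of the front into a fixed Lipschitz domain, and builds barriers from a harmonic function of that domain.
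\end{abstract}

\section{Introduction}\label{sec:intro}

We study invasion fronts on symmetric spaces, such as products of hyperbolic spaces, $\Hh^d\times\R$, and spaces of positive definite matrices. In hyperbolic space all geodesics are equivalent, and a localised population lags behind its linear speed by Bramson's logarithm. In higher rank the geodesics are no longer equivalent. Where is the front then, and does Bramson's coefficient survive? We determine the front up to a bounded error. Along singular geodesics the coefficient is no longer universal: it depends on the growth rate through the opening of a cone.

Let $X=X_0\times\R^{d_0}$, where $d_0\ge0$ and $X_0$ is a Riemannian symmetric space of noncompact type and positive dimension. These are the simply connected nonflat symmetric spaces of nonpositive curvature. Write $\Delta_X$ for the Laplace--Beltrami operator, and consider
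\begin{equation}\label{eq:KPP}
 u_t=\Delta_Xu+f(u)\quad\text{for }x\in X,\ t>0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Throughout, $u_0:X\to[0,1]$ is measurable, compactly supported and not almost everywhere zero. The reaction satisfies
\begin{equation}\label{eq:f}
 f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad 0<f(v)\le av\ \text{ for }0<v<1,\qquad a:=f'(0).
\end{equation}
Thus $f(v)\ge av-C_fv^2$ for some $C_f>0$. Since $X$ has bounded geometry, bounded solutions obey the comparison principle. Problem \eqref{eq:KPP} has a unique bounded solution, which is classical for $t>0$ and takes values in $[0,1]$. For $0<\theta<1$ put $E_\theta(t)=\{x\in X:u(x,t)\ge\theta\}$.

The equation goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. Aronson and Weinberger \cite{AW} found the spreading speed $2\sqrt a$ in $\R^d$. Bramson \cite{Bramson} found the delay $\frac{3}{2\sqrt a}\log t$ on the line, and G\"artner \cite{Gartner} found the delay $\frac{d+2}{2\sqrt a}\log t$ in $\R^d$. Proofs by comparison with linear Dirichlet problems, and finer asymptotics, are given in \cite{HNRR,RRR}.

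For real hyperbolic space $\Hh^d$, Matano, Punzo and Tesei \cite{MPT} obtained the threshold $(d-1)^2/4$ and the speed $2\sqrt a-(d-1)$. Gonz\'alez, Gonz\'alvez and Quir\'os \cite{GGQ} treated the critical case. For symmetric data they proved convergence to a wave with delay $\frac3{2\sqrt a}\log t$, whatever the dimension. Hu \cite{Hu} located the front up to a bounded error for periodic reactions on $\Hh^d$, including a front that travels along a geodesic of $\Hh^2$. The factor $3/2$ appears in all these results, and also on homogeneous trees \cite{AMPP}.

In higher rank the linear theory is well developed. Sharp heat-kernel bounds are due to Anker, Ji and Ostellari \cite{AJ,AO}, and large-time asymptotics for the heat equation were extended from $\Hh^d$ to all ranks in \cite{APZ}. We know of no earlier result on the position of a Fisher--KPP front in a nonflat symmetric space of rank at least two.

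We follow the scheme of \cite[Sections~3 and~5]{Hu}. One divides by a positive solution of the linearised equation that carries the limiting drift, and imposes absorption on a moving boundary. One then shows that the remaining curvature drift and the quadratic loss are integrable in time ahead of that boundary. The absorbing boundary itself goes back to \cite{Bramson,Gartner,HNRR}. In \cite{Hu} the transverse motion is either removed by symmetry or confined by a spectral gap, so the absorbed problem is effectively one-dimensional. Here the walls of the Weyl chamber act as further absorbing boundaries, and they meet the front obliquely. We handle this with Appell's transformation \cite{Appell}, the analytic form of time inversion for Brownian motion. It freezes the front and the walls simultaneously. The barriers are powers, with time-dependent exponents, of one harmonic function of the frozen domain.

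Two related facts are known. The walls repel the radial part of long Brownian loops on $X_0$ \cite{ABJ}, and a Dirichlet wall bends minimal KPP waves logarithmically in a Euclidean half-space \cite{BGKM}.

\subsection{The chamber and the spectral threshold}

Our conventions follow \cite{Helgason}. Fix $o\in X$, and let $K$ be its stabiliser in the identity component of the isometry group of $X_0$, acting trivially on $\R^{d_0}$. Let $\fa\subset T_oX$ be tangent to a maximal flat. Its dimension $\ell$ is the rank of $X$. We regard roots as vectors of $\fa$ by means of the metric. Let $\Sigma^+$ be the set of positive restricted roots, $m_\alpha$ their multiplicities, and $\Pi$ the set of simple roots. Put
\[
 \rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad
 \ch=\{H\in\fa:\ip\alpha H>0\text{ for all }\alpha\in\Pi\}.
\]
Then $\rho\in\ch$, and $\ip\rho H\ge0$ for $H\in\cch$. Every $x\in X$ lies in the $K$-orbit of $\exp_oH(x)$ for exactly one $H(x)\in\cch$. This vector is the Cartan projection of $x$, and $|H(x)|=\dist(o,x)$. The bottom of the spectrum of $-\Delta_X$ is $|\rho|^2$.

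The following dichotomy is the expected extension of those in \cite{MPT,GGQ}. We include it for completeness.

\begin{proposition}\label{prop:threshold}
Assume \eqref{eq:f}.
\begin{enumerate}[label=(\roman*)]
\item \emph{Extinction.} If $a\le|\rho|^2$, then $\|u(\cdot,t)\|_\infty\le C(1+t)^{-\ell/2}e^{(a-|\rho|^2)t}$ for $t\ge0$.
\item \emph{Persistence.} If $a>|\rho|^2$, then $u(\cdot,t)\to1$ locally uniformly as $t\to\infty$.
\end{enumerate}
\end{proposition}

\subsection{Level positions}

Suppose $a>|\rho|^2$. For a unit vector $\omega\in\cch$, define
\begin{equation}\label{eq:speed}
 \nu(\omega)=\sqrt{a-|\rho|^2+\ip\rho\omega^2},\qquad
 c(\omega)=2\nu(\omega)-2\ip\rho\omega .
\end{equation}
Thus $c(\omega)$ is the positive solution of $|c\omega+2\rho|=2\sqrt a$.

For $I\subset\Pi$, let $V_I$ be the span of $I$, and let $\rho_I$ be the orthogonal projection of $\rho$ on $V_I$. For $b>|\rho|^2$, consider the cone
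\begin{equation}\label{eq:cone}
 \cC_I(b)=\Bigl\{(Y,y)\in V_I\times\R:\ \ip\alpha Y>0\text{ for }\alpha\in I,\ \
 \ip{\rho_I}Y+\sqrt{b-|\rho_I|^2}\;y>0\Bigr\}.
\end{equation}
Let $p_I(b)$ be the degree of the positive homogeneous harmonic function on $\cC_I(b)$ that vanishes on its boundary. So $p_\varnothing=1$. For $I\ne\varnothing$, the number $p_I(b)>0$ solves $p(p+|I|-1)=\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of the trace of $\cC_I(b)$ on the unit sphere. The same degree governs the exit time of Brownian motion from the cone \cite{BS}. We write $p_I=p_I(a)$.

For $H\in\cch$ and $r\ge0$, let $I(H,r)=\{\alpha\in\Pi:\ip\alpha H\le r|\alpha|\}$. This set lists the walls within distance $r$ of $H$. Define $T(0)=0$ and, for $H\ne0$ and $\omega=H/|H|$,
\begin{equation}\label{eq:T}
 \Lambda(H)=\int_0^{|H|}\Bigl(\frac\ell2+p_{I(H,r)}\Bigr)\frac{\dd r}{1+r},\qquad
 T(H)=\frac1{c(\omega)}\Bigl(|H|+\frac{\Lambda(H)}{\nu(\omega)}\Bigr).
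\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:f} and $a>|\rho|^2$. For every $0<\theta<1$ there is $C_\theta<\infty$ such that
\begin{equation}\label{eq:main}
 \{x:T(H(x))\le t-C_\theta\}\subset E_\theta(t)\subset\{x:T(H(x))\le t+C_\theta\}
 \quad\text{for }t>0 .
\end{equation}
\end{theorem}

No symmetry of $u_0$ and no concavity of $f$ is assumed. The constant $C_\theta$ depends only on $X,f,u_0,\theta$, and in particular not on the direction.

\subsection{Spreading along geodesics}

For a unit vector $\omega\in\cch$ put $I(\omega)=I(\omega,0)$. A geodesic ray $\gamma$ from $o$, parametrised by arclength, satisfies $H(\gamma(r))=r\omega$ for one such $\omega$. It is regular if $I(\omega)=\varnothing$ and singular otherwise. Let $n_I$ be the number of indivisible positive roots in $V_I$.

\begin{theorem}\label{thm:rays}
Assume \eqref{eq:f} and $a>|\rho|^2$, and fix $0<\theta<1$.
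\begin{enumerate}[label=(\roman*)]
\item \emph{Rays.} Suppose $H(\gamma(r))=r\omega$, and put
\[
 m_\omega(t)=c(\omega)t-\frac{\ell/2+p_{I(\omega)}}{\nu(\omega)}\log t .
\]
There is $C$ such that, for all large $t$,
\[
 [0,m_\omega(t)-C]\subset\{r\ge0:\gamma(r)\in E_\theta(t)\}\subset[0,m_\omega(t)+C].
\]
\item \emph{Singular exponents.} If $I\ne\varnothing$, then $n_I<p_I<n_I+1$, and $p_I$ is a continuous, strictly increasing function of $a$. For a single wall,
\begin{equation}\label{eq:one-wall}
 p_{\{\alpha\}}=\frac{2\pi}{\pi+2\arcsin\bigl(|\rho_{\{\alpha\}}|/\sqrt a\bigr)} .
\end{equation}
\item \emph{Inner radius.} As $t\to\infty$,
\[
 R^-_\theta(t):=\inf_{x\notin E_\theta(t)}\dist(o,x)=2(\sqrt a-|\rho|)t-\frac{\ell+2}{2\sqrt a}\log t+O(1).
\]
\item \emph{Outer radius.} Let $\mathcal F$ be the set of unit vectors of $\cch$ that minimise $\ip\rho\omega$. Choose $\omega_+\in\mathcal F$ with the smallest value of $p_{I(\omega)}$. As $t\to\infty$,
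\[
 R^+_\theta(t):=\sup_{x\in E_\theta(t)}\dist(o,x)=m_{\omega_+}(t)+O(1).
\]
If $\ell\ge2$, then $I(\omega_+)\ne\varnothing$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $f(v)=v(1-v)$ and $X=\Hh^2\times\Hh^2$, with both factors of curvature $-1$. Then $\rho=(\frac12,\frac12)$, $\omega_+=(1,0)$ and $p_{I(\omega_+)}=\frac32$. Hence
\[
 R^-_\theta(t)=(2-\sqrt2)t-2\log t+O(1),\qquad
 R^+_\theta(t)=(\sqrt3-1)t-\tfrac5{\sqrt3}\log t+O(1).
\]
For a general growth rate $a>\frac12$, the exponent \eqref{eq:one-wall} takes every value in $(\frac43,2)$.
\end{example}

\begin{remark}
Suppose $H$ is at distance $r_\alpha$ from one wall, and at a distance comparable to $|H|$ from all the others. Then
\[
 \Lambda(H)=\bigl(\ell/2+p_{\{\alpha\}}\bigr)\log|H|-\bigl(p_{\{\alpha\}}-1\bigr)\log(1+r_\alpha)+O(1),
\]
which describes the passage from a singular to a regular direction. In rank one, Theorem~\ref{thm:main} gives $2(\sqrt a-|\rho|)t-\frac3{2\sqrt a}\log t+O(1)$, in agreement with \cite{GGQ,Hu}. We do not prove that the bounded error converges, and we do not identify limiting profiles.
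\end{remark}

Section~\ref{sec:geometry} introduces the time inversion and proves Proposition~\ref{prop:threshold}. Section~\ref{sec:harmonic} constructs and estimates the harmonic function. Section~\ref{sec:delay} builds the two barriers and proves Theorems~\ref{thm:main} and~\ref{thm:rays}. The letter $C$ denotes large constants that depend on $X,f,u_0$ and may change from line to line. We write $A\asymp B$ when $C^{-1}B\le A\le CB$.

\section{Geometry, comparison and persistence}\label{sec:geometry}

\subsection{Radial coordinates and time inversion}

Let $\Delta$ and $\nabla$ be the Euclidean operators on $\fa$. The map $x\mapsto H(x)$ is smooth where $H(x)\in\ch$. At such points, by \cite[Chapter~II, Proposition~3.9]{Helgason},
\begin{equation}\label{eq:radial}
 \Delta_X(U\circ H)=\bigl(\Delta U+\ip{2\rho+\beta}{\nabla U}\bigr)\circ H,\qquad
 \beta(H)=\sum_{\alpha\in\Sigma^+}m_\alpha\bigl(\coth\ip\alpha H-1\bigr)\alpha .
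\end{equation}

We need only crude bounds for the heat kernel $P_t(x,y)$ of $X$. The estimates of \cite{AO}, applied to each irreducible factor, give
\[
 P_t(x,y)\le C_{t_1}t^{-\dim X/2}e^{-\dist(x,y)^2/(4t)}\ \ (0<t\le t_1),\qquad
 P_2(x,y)\ge C^{-1}e^{-\dist(x,y)^2/6}.
\]
Since $e^{t\Delta_X}u_0\le u(\cdot,t)\le e^{at}e^{t\Delta_X}u_0$, it follows that
\begin{equation}\label{eq:tails}
 \lim_{|H(x)|\to\infty}\ \sup_{0<t\le t_1}u(x,t)=0\quad\text{for }t_1<\infty,\qquad
 u(x,2)\ge C^{-1}e^{-|H(x)|^2/4}.
\end{equation}

For $H\in\fa$ and $t\ge1$, define
\begin{equation}\label{eq:N}
 \sigma=\frac1t,\qquad Z=\frac Ht,\qquad q(Z)=\frac{|Z+2\rho|^2}4,\qquad
 N(H,t)=\sigma^{\ell/2}\exp\frac{a-q(Z)}\sigma .
\end{equation}
Since $\ip\rho Z\ge0$ on $\cch$,
\begin{equation}\label{eq:q-growth}
 q(Z+s\rho)\ge q(Z)+|\rho|^2s\quad\text{for }Z\in\cch,\ s\ge0 .
\end{equation}

\begin{lemma}\label{lem:Appell}
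Let $U(H,t)=N(H,t)\,w(Z,\sigma)$, where $w>0$ is of class $C^{2,1}$. Then
\begin{align}
 U_t-\Delta U-2\ip\rho{\nabla U}-aU&=-\sigma^2N\,(w_\sigma+\Delta_Zw),\label{eq:Appell}\\
 \nabla\log U&=-\tfrac12(Z+2\rho)+\sigma\nabla_Z\log w .\label{eq:grad}
\end{align}
\end{lemma}

\begin{proof}
Up to a constant factor, $N$ is $e^{at}$ times the Euclidean heat kernel at $H+2t\rho$. Hence the left side of \eqref{eq:Appell} vanishes for $U=N$. Also $\nabla\log N=-\frac12(Z+2\rho)$, which gives \eqref{eq:grad}. For general $w$, the left side of \eqref{eq:Appell} is therefore $N(\partial_t-\Delta_H+\ip Z{\nabla_H})w$. Now substitute $\partial_t=-\sigma^2\partial_\sigma-\sigma\ip Z{\nabla_Z}$ and $\nabla_H=\sigma\nabla_Z$.
\end{proof}

\subsection{Comparison and persistence}

Fix a smooth, $K$-invariant, compactly supported function $\bar u_0$ with $u_0\le\bar u_0\le1$. Let $\bar u$ be the corresponding solution, and put $V(H,t)=\bar u(\exp_oH,t-1)$ for $H\in\fa$ and $t\ge1$. Then $V$ is invariant under the Weyl group, and $u(x,t-1)\le V(H(x),t)$. The next lemma lets us discard the drift $\beta$ for supersolutions that decrease along the positive roots.

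\begin{lemma}\label{lem:comparison}
Let $\mathcal O$ be relatively open in $\cch\times[1,t_0)$. Let $U$ be positive and continuous on $\overline{\mathcal O}$. Assume that near each point of $\mathcal O\cap\{t>1\}$ it is of class $C^{2,1}$, and that at each such point
\[
 U_t\ge\Delta U+2\ip\rho{\nabla U}+aU,\qquad \ip\alpha{\nabla U}<0\quad\text{for }\alpha\in\Sigma^+ .
\]
If $U\ge V$ on $\mathcal O\cap\{t=1\}$ and $U\ge1$ on the relative boundary of $\mathcal O$, then $V\le U$ on $\overline{\mathcal O}$.
\end{lemma}

\begin{proof}
Fix $t_1<t_0$, and suppose that $G=e^{-(a+1)t}(V-U)$ is positive somewhere in $\mathcal O\cap\{t\le t_1\}$. By \eqref{eq:tails}, applied to $\bar u$, its maximum over $\overline{\mathcal O}\cap\{t\le t_1\}$ is attained. The boundary conditions place the maximum at a point $(H,t)\in\mathcal O$ with $t>1$.

Suppose $I=I(H,0)$ is not empty. The reflections in the roots of $I$ fix $H$ and preserve $V$, so $\nabla V(H,t)\perp V_I$. The vector $\rho_I$ equals $\frac12\sum_{\alpha\in\Sigma^+\cap V_I}m_\alpha\alpha$, because the rest of the sum defining $\rho$ is invariant under these reflections. Hence $\ip{\rho_I}{\nabla G}>0$. Moreover $\ip\alpha{\rho_I}=\ip\alpha\rho>0$ for $\alpha\in I$, so $H+s\rho_I\in\ch$ for small $s>0$. This contradicts maximality.

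Thus $H\in\ch$. There $\ip\beta{\nabla U}\le0$, and \eqref{eq:radial} and \eqref{eq:f} give
\[
 G_t-\Delta G-\ip{2\rho+\beta}{\nabla G}\le-G<0 .
\]
This is impossible at a maximum. Let $t_1\uparrow t_0$ and use continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
For (i), apply Lemma~\ref{lem:comparison} on the whole of $\cch\times[1,t_0)$ with $U=CN$. Its hypotheses hold by Lemma~\ref{lem:Appell} when $C$ is large. It remains to note that $N(H,t)\le t^{-\ell/2}e^{(a-|\rho|^2)t}$ on $\cch$.

For (ii), choose a ball whose first Dirichlet eigenvalue $\lambda$ is less than $a$. Let $\varphi$ be the positive eigenfunction, with maximum one and extended by zero. Choose $s_0\in(0,1)$ with $C_fs_0<a-\lambda$. For $0<s\le s_0$, the function $s\varphi$ is a stationary subsolution, and it is a strict one in the ball. For small $s$ it lies below $u(\cdot,1)$. The solution starting from $s\varphi$ increases, locally uniformly, to a stationary solution $v$ with $0<v\le1$.

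Let $g$ be any isometry. If $v\ge s_0\varphi\circ g$ failed, the largest $s$ with $v\ge s\varphi\circ g$ would produce an interior contact with a strict subsolution, which is impossible. Since $X$ is homogeneous, we obtain $v\ge s_0$ everywhere. Comparison with the solution of $y'=f(y)$, $y(0)=s_0$, gives $v\equiv1$.
\end{proof}

From now on $a>|\rho|^2$.

\begin{lemma}\label{lem:amplify}
For every $\eta\in(0,1)$ there is $t_\eta<\infty$ with the following property. If $t\ge1$ and $u(x,t)\ge\eta$, then $u(y,t')\ge1-\eta$ whenever $\dist(x,y)\le2|\rho|$ and $t'\ge t+t_\eta$.
\end{lemma}

\begin{proof}
Interior estimates bound the gradient of $u(\cdot,t)$ uniformly for $t\ge1$. Hence $u(\cdot,t)\ge\eta/2$ on $B(x,\eta/C)$. Compare $u$ with the solution starting from $\eta/2$ times the indicator of this ball, and apply Proposition~\ref{prop:threshold}(ii). By homogeneity, the time needed does not depend on $x$.
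\end{proof}

\section{Harmonic functions outside the spreading set}\label{sec:harmonic}

Let $J=[\frac12(a+|\rho|^2),a]$. For $b\in J$ define
\[
 D_b=\{Z\in\ch:q(Z)>b\}.
\]
In the variables \eqref{eq:N}, $D_a$ is the part of the chamber that lies ahead of the front, to leading order. Lowering $b$ slightly will account for the logarithmic delay. All constants in this section are uniform in $b\in J$.

\subsection{Construction and gradient bounds}

Choose $0<\delta<|\rho|^2/\sqrt a$ with $B(\rho,\delta)\subset\ch$, and let $\Gamma=\bigcup_{s>0}B(s\rho,s\delta)$. This is an open circular cone contained in $\ch$. If $Z\in\cch$, $q(Z)\le a$ and $v\in B(s\rho,s\delta)$, then
\[
 \ip{\nabla q(Z)}v=\tfrac12\ip{Z+2\rho}v\ge(|\rho|^2-\delta\sqrt a)s>0 .
\]
It follows that
\begin{equation}\label{eq:cone-property}
 \overline{D_b}=\{Z\in\cch:q(Z)\ge b\},\qquad \overline{D_b}+\Gamma\subset D_b .
\end{equation}
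So $D_b$ is a Lipschitz epigraph in the direction $\rho$, with a Lipschitz constant independent of $b$. For $Z\in\overline{D_b}$, define the height $z(Z)\ge0$ by $Z-z(Z)\rho\in\partial D_b$. Then
\[
 z(Z+s\rho)=z(Z)+s\quad(s\ge0),\qquad \delta z(Z)\le\dist(Z,\partial D_b)\le|\rho|z(Z).
\]

\begin{lemma}\label{lem:h}
There is a positive harmonic function $h=h_b$ on $D_b$ that vanishes continuously on $\partial D_b$ and has the following properties. For a constant $P\ge1$ and all $Z,Z'\in D_b$, with $z=z(Z)$,
\begin{gather}
 \frac1{Cz}\le\ip\rho{\nabla\log h(Z)}\le\frac Pz,\qquad |\nabla\log h(Z)|\le\frac Cz,\label{eq:h1}\\
 h(Z')\le h(Z)\Bigl(1+\frac{C|Z'-Z|}z\Bigr)^P,\label{eq:h2}\\
 C^{-1}\min\{1,z\}^P\le h(Z)\le C(1+|Z|)^P.\label{eq:h3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varpi(Z)$ be the product of $\ip\alpha Z$ over the indivisible positive roots. Every polynomial that is anti-invariant under the Weyl group is divisible by $\varpi$. Since $\Delta\varpi$ is anti-invariant and has smaller degree, $\varpi$ is harmonic. It vanishes on the walls, so $0\le\varpi\le C$ on $\partial D_b$.

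The domain $D_b$ lies in a half-space, so Brownian motion leaves it almost surely. Consequently, a harmonic function on $D_b$ that is bounded below, continuous up to the boundary and nonnegative there is nonnegative everywhere. Let $g(Z)$ be the expected value of $\varpi$ at the exit point of Brownian motion started at $Z$. Then $g$ is harmonic and $0\le g\le C$. It attains its boundary values continuously, by the exterior cone condition.

Put $h=\varpi-g$. The minimum principle just stated gives $h\ge0$. Since $h$ is unbounded, it is positive in $D_b$. For $v\in\Gamma$ we have $\varpi(Z+v)\ge\varpi(Z)$ on $\cch$. Hence $h(\cdot+v)-h$ is bounded below, and it is nonnegative on $\partial D_b$. Therefore
\begin{equation}\label{eq:monotone}
 h(Z+v)\ge h(Z)\quad\text{for }Z\in\overline{D_b},\ v\in\Gamma .
\end{equation}

The upper bounds in \eqref{eq:h1} are the interior gradient estimate for positive harmonic functions. For the lower bound we use an argument of Caffarelli \cite{Caffarelli}. Put $Z_\partial=Z-z\rho$. By \eqref{eq:monotone}, $h\le h(Z)$ on $D_b\cap B(Z_\partial,\delta z)$. The cone $Z_\partial-\Gamma$ lies outside $D_b$. The boundary H\"older estimate therefore gives a fixed $\eta\in(0,1)$ with $h(Z_\partial+\eta z\rho)\le h(Z)/2$. Hence $\ip\rho{\nabla h}\ge h(Z)/(2z)$ at some point of the segment from $Z_\partial+\eta z\rho$ to $Z$. The function $\ip\rho{\nabla h}$ is harmonic, and it is nonnegative by \eqref{eq:monotone}. Harnack's inequality along the segment completes the proof of \eqref{eq:h1}.

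Integration of \eqref{eq:h1} gives
\begin{equation}\label{eq:doubling}
 h(Z)\le h(Z+s\rho)\le(1+s/z)^Ph(Z)\quad\text{for }s\ge0 .
\end{equation}
If $s>|Z'-Z|/\delta$, then $Z+s\rho-Z'\in\Gamma$. Thus \eqref{eq:h2} follows from \eqref{eq:monotone} and \eqref{eq:doubling}. For a fixed large $s$, we have $h(Z+s\rho)\ge\varpi(s\rho)-C\ge1$ for all $Z\in D_b$. With \eqref{eq:doubling}, this proves the lower bound in \eqref{eq:h3}. The upper bound follows from $h\le\varpi$, once $P\ge\deg\varpi$.
\end{proof}

\subsection{Cone exponents and boundary behaviour}

\begin{lemma}\label{lem:exponents}
For $b,b'\in J$ and $I\subset\Pi$, we have $|p_I(b)-p_I(b')|\le C|b-b'|$. Moreover, Theorem~\ref{thm:rays}(ii) holds.
\end{lemma}

\begin{proof}
We may assume $I\ne\varnothing$. Let $V_I^+=\{Y\in V_I:\ip\alpha Y>0\text{ for }\alpha\in I\}$. Then
\[
 \cC_I(b)=\Bigl\{(Y,y):Y\in V_I^+,\ y>-\ip{\rho_I}Y\big/\sqrt{b-|\rho_I|^2}\Bigr\}.
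\]
A rescaling of $y$ by a factor $1+O(|b-b'|)$ maps $\cC_I(b)$ onto $\cC_I(b')$. The induced diffeomorphism of the unit sphere and its inverse have Lipschitz constants $1+O(|b-b'|)$. The Rayleigh quotients, and hence the first eigenvalues, change by a factor $1+O(|b-b'|)$. This proves the Lipschitz bound. The same argument gives continuity on $(|\rho|^2,\infty)$.

Since $\ip{\rho_I}Y>0$ on $V_I^+$, the cones $\cC_I(b)$ decrease strictly as $b$ increases. They lie strictly between $V_I^+\times(0,\infty)$ and $V_I^+\times\R$. Let $\varpi_I$ be the product of the indivisible positive roots in $V_I$. The positive harmonic functions of these two cones are $y\varpi_I(Y)$ and $\varpi_I(Y)$, of degrees $n_I+1$ and $n_I$. Strict domain monotonicity of the first eigenvalue now gives the bounds on $p_I$ and its strict monotonicity.

For $I=\{\alpha\}$, the cone $\cC_I(a)$ is a planar sector of angle $\vartheta=\pi/2+\arcsin(|\rho_I|/\sqrt a)$. Its degree is $\pi/\vartheta$, which is \eqref{eq:one-wall}.
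\end{proof}

We use the boundary Harnack principle \cite{Ancona,Dahlberg} in the following form. Let $\Omega$ be a Lipschitz epigraph and $Z_*\in\partial\Omega$. Suppose that two positive harmonic functions on $\Omega\cap B(Z_*,r)$ vanish continuously on $\partial\Omega\cap B(Z_*,r)$. Then their ratio varies by at most a factor $C$ on $\Omega\cap B(Z_*,r/C)$. The constant depends only on the dimension and the Lipschitz constant.

\begin{lemma}\label{lem:product}
Let $H\in\cch$ and $t\ge1$, and suppose $b=q(H/t)\in J$. Then
\begin{equation}\label{eq:product}
 \biggl|\log h_b\Bigl(\frac{H+\rho}t\Bigr)+\int_0^{|H|}p_{I(H,r)}(b)\frac{\dd r}{1+r}\biggr|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=1/t$, $Z_0=H/t$ and $F(s)=h_b(Z_0+s\rho)$. Then $Z_0\in\partial D_b$ and $|Z_0|\asymp1$. Number the simple roots $\alpha_1,\dots,\alpha_n$ so that $\ip{\alpha_j}{Z_0}/|\alpha_j|$ is nondecreasing. Set $I_j=\{\alpha_1,\dots,\alpha_j\}$ and
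\[
 s_0=\sigma,\qquad s_j=\sigma+\frac{\ip{\alpha_j}{Z_0}}{|\alpha_j|}\quad(1\le j\le n),\qquad s_{n+1}=\sigma+|Z_0| .
\]
The integral in \eqref{eq:product} equals $\sum_{j=0}^np_{I_j}(b)\log(s_{j+1}/s_j)$. By \eqref{eq:h3}, $F(s_{n+1})\asymp1$. It therefore suffices to prove
\begin{equation}\label{eq:one-scale}
 F(s_{j+1})/F(s_j)\asymp(s_{j+1}/s_j)^{p_{I_j}(b)}\quad\text{for }0\le j\le n .
\end{equation}
Let $A$ be a large constant, to be fixed below. If $s_{j+1}\le As_j$, then \eqref{eq:one-scale} follows from \eqref{eq:doubling}. So assume $s_{j+1}>As_j$, and write $I=I_j$. In the rest of the proof, $C$ does not depend on $A$ until $A$ has been fixed.

We first move $Z_0$ onto the walls of $I$. Its orthogonal projection $Z'$ on $V_I^\perp$ satisfies $|Z'-Z_0|\le Cs_j\le C/A$. Since $\ip{\nabla q(Z_0)}{Z_0}\ge|Z_0|^2/2$, the function $\lambda\mapsto q(\lambda Z')$ has derivative at least $C^{-1}$ near $\lambda=1$ when $A$ is large. Hence there is a multiple $Z_*$ of $Z'$ with
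\[
 Z_*\in V_I^\perp,\qquad q(Z_*)=b,\qquad |Z_*-Z_0|\le Cs_j .
\]
For large $A$, we have $\ip\alpha{Z_*}/|\alpha|\ge s_{j+1}/2$ for $\alpha\in\Pi\setminus I$. Thus $Z_*\in\partial D_b$. Put $r_*=\frac12\min\{s_{j+1},|Z_*|\}\asymp s_{j+1}$. In the ball $B_*=B(Z_*,r_*)$, the domain $D_b$ is defined by $q>b$ and $\ip\alpha Z>0$ for $\alpha\in I$.

Next we flatten the sphere $\{q=b\}$. The origin lies inside it, so the line $\R Z_*$ meets it at a second point $Z^*\in V_I^\perp$, with $R=|Z_*-Z^*|\in[|Z_*|,4\sqrt a]$. Consider the inversion
\[
 \iota(Z)=Z^*+R^2\frac{Z-Z^*}{|Z-Z^*|^2}.
\]
It fixes $Z_*$ and is uniformly bi-Lipschitz on $B_*$. It preserves each half-space $\{\ip\alpha Z>0\}$ with $\alpha\in I$, and it maps the sphere to a hyperplane through $Z_*$. Therefore $\iota(D_b\cap B_*)=(Z_*+\cC')\cap\iota(B_*)$ for a convex polyhedral cone $\cC'$.

The differential of $\iota$ at $Z_*$ is an orthogonal reflection. So $\cC'$ is isometric to the tangent cone
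\[
 \{Y\in\fa:\ip\alpha Y>0\text{ for }\alpha\in I,\ \ip{Z_*+2\rho}Y>0\}.
\]
The vector $Z_*+2\rho$ has length $2\sqrt b$, and its projection on $V_I$ is $2\rho_I$. Hence $\cC'$ is isometric to $\cC_I(b)\times\R^{\ell-|I|-1}$. It carries a positive harmonic function $g_0$, homogeneous of degree $p_I(b)$, that vanishes on $\partial\cC'$. The Kelvin transform
\[
 g(Z)=|Z-Z^*|^{2-\ell}g_0(\iota(Z)-Z_*)
\]
is positive and harmonic in $D_b\cap B_*$, and it vanishes on $\partial D_b\cap B_*$. By the boundary Harnack principle, $h_b/g$ is comparable to a constant on $D_b\cap B(Z_*,r_*/C)$.

Let $s_j\le s\le s_{j+1}/A$. Then $|Z_0+s\rho-Z_*|\le Cs$. We fix $A$ so large that the ball $B(Z_0+s\rho,\delta s)\subset D_b$ lies in $B(Z_*,r_*/C)$ for all these $s$. The points $Y_s=s^{-1}(\iota(Z_0+s\rho)-Z_*)$ then satisfy $|Y_s|\le C$ and $\dist(Y_s,\partial\cC')\ge C^{-1}$. Since $\cC'$ is convex, Harnack's inequality shows that the values $g_0(Y_s)$ are mutually comparable. By homogeneity of $g_0$,
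\[
 F(s)/F(s_j)\asymp(s/s_j)^{p_I(b)}\quad\text{for }s_j\le s\le s_{j+1}/A .
\]
Finally $F(s_{j+1})\asymp F(s_{j+1}/A)$ by \eqref{eq:doubling}. This proves \eqref{eq:one-scale}.
\end{proof}

\section{Logarithmic delay in the Weyl chamber}\label{sec:delay}

Each barrier is adapted to one target point. Fix $C_*\ge1$, on which constants may now depend. We call $(H_0,t_0)\in\cch\times(1,\infty)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 0\le a-b\le C_*\frac{\log t_0}{t_0},\qquad\text{where }b=q(H_0/t_0).
\end{equation}
We always take $t_0$ large, so that $b\in J$. Write $h=h_b$ and
\[
 \sigma_0=\frac1{t_0},\qquad Z_0=\frac{H_0}{t_0}\in\partial D_b,\qquad
 N_0=\sigma_0^{\ell/2}e^{(a-b)/\sigma_0},\qquad Q=h(Z_0+\sigma_0\rho).
\]
Thus $N_0=N(H_0,t_0)$. Times $t\in[1,t_0]$ correspond to $\sigma\in[\sigma_0,1]$, and a prime denotes a derivative in $\sigma$. We shall see that the front passes the target when $N_0Q\asymp1$.

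\subsection{The upper barrier}

\begin{proposition}\label{prop:upper}
For every admissible pair with $t_0$ sufficiently large,
\[
 u(x,t_0-1)\le\tfrac14+CN_0Q\quad\text{whenever }H(x)=H_0 .
\]
\end{proposition}

\begin{proof}
We choose constants $M,M_1,M_2\ge1$, in this order and independently of the pair. Put
\[
 \tau=\sigma-\sigma_0,\qquad \eps=\tfrac12\tau^{1/4},\qquad \mu=M(\sigma_0+\tau^{3/4}),\qquad Y=Z+(\mu+M\sigma)\rho ,
\]
and let
\[
 \mathcal O=\{(H,t)\in\cch\times[1,t_0):q(Z+\mu\rho)>b\}.
\]
On $\overline{\mathcal O}$ we have $Z+\mu\rho\in\overline{D_b}$. Hence, by \eqref{eq:h3},
\begin{equation}\label{eq:upper-height}
 z(Y)\ge M\sigma,\qquad h(Y)\ge C^{-1}\sigma^P .
\end{equation}
Define
\[
 w=M_2e^{-M_1\tau^{1/8}}h(Y)^{1-\eps},\qquad U=N\Bigl(\frac1{4N_0}+w\Bigr).
\]
We verify the hypotheses of Lemma~\ref{lem:comparison}. Write $\xi=\nabla\log h(Y)$.

\emph{Monotonicity.} For $\alpha\in\Sigma^+$, formula \eqref{eq:grad} gives $\ip\alpha{\nabla N}<0$. By \eqref{eq:h1} and \eqref{eq:upper-height}, it also gives
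\[
 \ip\alpha{\nabla\log(Nw)}\le-\ip\alpha\rho+\sigma|\alpha||\xi|\le-\ip\alpha\rho+C/M .
\]
Fix $M$ so large that this is negative for all $\alpha\in\Sigma^+$, and so that $M':=|\rho|^2M\ge\log4$.

\emph{Differential inequality.} Since $h$ is harmonic,
\[
 \frac{w_\sigma+\Delta w}w=-\frac{M_1}8\tau^{-7/8}-\eps'\log h(Y)
 +(1-\eps)\bigl[(\mu'+M)\ip\rho\xi-\eps|\xi|^2\bigr].
\]
By \eqref{eq:upper-height} and $\sigma\ge\tau$, the second term is at most $C\tau^{-3/4}(1+\log(1/\tau))$. We have $\mu'+M\le2M\tau^{-1/4}$, so the bracket is at most $(\mu'+M)^2|\rho|^2/(4\eps)\le C\tau^{-3/4}$. Both bounds are at most $C\tau^{-7/8}$. Thus $w_\sigma+\Delta w\le0$ for a large $M_1$. By \eqref{eq:Appell}, $U$ satisfies the required differential inequality.

\emph{Lateral boundary.} There $q(Z+\mu\rho)=b$. Put $L=(a-b)/\sigma_0\in[0,C_*\log t_0]$. By \eqref{eq:q-growth},
\[
 N\ge\sigma^{\ell/2}\exp\frac{\sigma_0(L+M')+M'\tau^{3/4}}\sigma .
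\]
Suppose first that $\tau\le\sigma_0$. For large $t_0$,
\[
 M'\tau^{3/4}\ge M't_0^{1/4}\tau\ge(L+M')\tau .
\]
Hence $N\ge\sigma_0^{\ell/2}e^{L+M'}\ge4N_0$, and $U\ge1$. Suppose next that $\tau\ge\sigma_0$, so that $\tau\ge\sigma/2$. By \eqref{eq:upper-height},
\[
 U\ge Nw\ge C^{-1}M_2e^{-M_1}\sigma^{P+\ell/2}\exp\bigl(\tfrac12M'\sigma^{-1/4}\bigr).
\]
If $M_2$ is large, this is at least one for all $\sigma\in(0,1]$.

\emph{Initial time.} At $t=1$ we have $U\ge C^{-1}M_2e^{-M_1}N(\cdot,1)$. For large $M_2$, this dominates the compactly supported function $V(\cdot,1)$.

Lemma~\ref{lem:comparison} now gives $V\le U$ on $\overline{\mathcal O}$, a set that contains $(H_0,t_0)$. At this point $\tau=\eps=0$ and $Y=Z_0+2M\sigma_0\rho$. By \eqref{eq:doubling}, $U(H_0,t_0)\le\frac14+M_2(2M)^PN_0Q$.
\end{proof}

\subsection{The lower barrier}

The lower barrier is supported at a distance $1/\eps$, in the variable $H$, from the walls and from the front. This distance is bounded at both ends of the time interval and large in between. The curvature drift and the quadratic loss are then integrable.

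\begin{proposition}\label{prop:lower}
For every admissible pair with $t_0$ sufficiently large and $N_0Q\le C_*$,
\[
 u(x,t_0+1)\ge C^{-1}N_0Q\quad\text{whenever }H(x)=H_0+2\rho .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the barrier.} For $\sigma_0\le\sigma\le1$, put
\[
 s=(\sigma-\sigma_0+\sigma_0^2)^{1/2},\qquad \eps=\Bigl(\frac\sigma s\Bigr)^{1/2},\qquad
 k=\frac\eps{48s^2},\qquad F=h(Z_0+s\rho).
\]
Then $\sigma_0\le s\le1$ and $s^2\le\sigma\le\sigma_0+s^2\le2s$. In particular $\eps\le\sqrt2$. We have $(s^2)'=1$ and $(\log\eps)'=1/(2\sigma)-1/(4s^2)$. With \eqref{eq:h1}, this gives
\begin{equation}\label{eq:derivatives}
 |\eps'|\le\frac\eps{4s^2},\qquad 0\le(s\eps)'\le\frac\eps s,\qquad -k'\ge\frac{3k}{4s^2},\qquad 0\le\frac{F'}F\le\frac P{2s^2}.
\end{equation}
Since $\eps\le(\sigma_0/s)^{1/2}+s^{1/2}$ and $\mathrm d\sigma=2s\dd s$,
\begin{equation}\label{eq:integrable}
 \int_{\sigma_0}^1\frac\eps{s^2}\dd\sigma\le2\int_{\sigma_0}^1\bigl(\sigma_0^{1/2}s^{-3/2}+s^{-1/2}\bigr)\dd s\le8 .
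\end{equation}

Let $\eta\in(0,1)$ and $M>0$ be constants to be chosen. The constants $C$ in Steps 1--3 do not depend on them. Define $m$ by $m(1)=\eta$ and $m'/m=M\eps/s^2$. By \eqref{eq:integrable}, $\eta e^{-8M}\le m\le\eta$. With $Y=Z-s\eps\rho$, set
\begin{equation}\label{eq:lower-barrier}
 w=mF\Bigl(\frac{h(Y)}F\Bigr)^{1+\eps}e^{-k|Z-Z_0|^2}\quad\text{if }Y\in D_b,\qquad w=0\quad\text{otherwise},
\end{equation}
and let $U=Nw$. In Steps 1--3 we work where $Y\in D_b$. Write
\[
 \chi=\frac{|Z-Z_0|}s,\qquad \zeta=\frac s{z(Y)},\qquad \xi=\nabla\log h(Y).
\]
By \eqref{eq:h1}, $|\xi|\asymp\zeta/s$. We have $z(Z_0+s\rho)=s$ and $|Y-Z_0-s\rho|\le Cs(1+\chi)$. Applying \eqref{eq:h2} in both directions gives
\begin{equation}\label{eq:ratio}
 \frac{h(Y)}F\le C(1+\chi)^P,\qquad \Bigl|\log\frac{h(Y)}F\Bigr|\le C(1+\chi+\zeta).
\end{equation}

\emph{Step 2: the errors are small.} We claim that
\begin{equation}\label{eq:small}
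 U\le C\eta\eps^5,\qquad |\beta(H)|\le C\eps^5 .
\end{equation}
Since $s\eps/\sigma=1/\eps$ and $Y\in\ch$, we have $\ip\alpha H\ge\ip\alpha\rho/\eps$ for $\alpha\in\Sigma^+$. Hence $|\beta(H)|\le Ce^{-1/(C\eps)}$, which gives the second bound.

For the first bound, \eqref{eq:q-growth} gives $q(Z)\ge b+|\rho|^2s\eps$. By \eqref{eq:ratio},
\[
 w\le C\eta F(1+\chi)^{3P}e^{-\eps\chi^2/48}\le C\eta F\eps^{-3P/2}.
\]
Therefore
\[
 U\le C\eta\,\eps^{-3P/2}e^{-|\rho|^2/\eps}\,S,\qquad\text{where }S=\sigma^{\ell/2}e^{(a-b)/\sigma}F .
\]
It is enough to bound $S$ by a fixed power of $1/\eps$.

If $s^2\le\sigma_0$, then $\sigma_0\le\sigma\le2\sigma_0$ and $s/\sigma_0\le2\eps^{-2}$. By \eqref{eq:doubling} and $a\ge b$,
\[
 S\le CN_0Q\,(s/\sigma_0)^P\le C\eps^{-2P}.
\]
If $s^2\ge\sigma_0$, then $\sigma\le2s^2$, so $\eps^4\le2\sigma$. The function $\sigma\log(e/\sigma)$ increases on $(0,1]$, and so \eqref{eq:admissible} gives $a-b\le C_*\sigma\log(e/\sigma)$. Also $F\le C$ by \eqref{eq:h3}. Hence
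\[
 S\le C(e/\sigma)^{C_*}\le C\eps^{-4C_*}.
\]
This proves \eqref{eq:small}. We take $\eta$ so small that $U\le1$.

\emph{Step 3: the differential inequality.} Since $h$ is harmonic,
\[
 \frac{\Delta w}w=\eps(1+\eps)|\xi|^2-4k(1+\eps)\ip\xi{Z-Z_0}+4k^2|Z-Z_0|^2-2\ell k .
\]
We use $4k|\xi||Z-Z_0|\le\frac\eps2|\xi|^2+8k^2|Z-Z_0|^2/\eps$, together with $1+\eps\le3$ and $k/\eps=1/(48s^2)$. This yields
\begin{equation}\label{eq:Laplace-lower}
 \frac{\Delta w}w\ge\frac\eps2|\xi|^2-\frac12k\chi^2-2\ell k .
\end{equation}
By \eqref{eq:derivatives} and \eqref{eq:ratio},
\begin{equation}\label{eq:time-lower}
\begin{aligned}
 \frac{w_\sigma}w&=\frac{M\eps}{s^2}+\eps'\log\frac{h(Y)}F-\eps\frac{F'}F-(1+\eps)(s\eps)'\ip\rho\xi-k'|Z-Z_0|^2\\
 &\ge\frac\eps{s^2}\bigl[M-C(1+\chi+\zeta)\bigr]+\frac34k\chi^2 .
\end{aligned}
\end{equation}
Adding \eqref{eq:Laplace-lower} and \eqref{eq:time-lower}, and using $|\xi|\ge\zeta/(Cs)$, we obtain
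\begin{equation}\label{eq:gain}
 \frac{w_\sigma+\Delta w}w\ge\frac\eps{s^2}\Bigl[M+\frac{\chi^2+\zeta^2}C-C(1+\chi+\zeta)\Bigr].
\end{equation}

Next, \eqref{eq:grad} and $\sigma\le2s$ give $|\nabla\log U|\le C(1+\chi+\zeta)$. Since $\sigma^{-2}=s^{-2}\eps^{-4}$, the bounds \eqref{eq:small} imply
\begin{equation}\label{eq:loss}
 \sigma^{-2}\bigl(|\beta||\nabla\log U|+C_fU\bigr)\le C\frac\eps{s^2}(1+\chi+\zeta).
\end{equation}
Fix $M$ so large that the right side of \eqref{eq:gain} exceeds that of \eqref{eq:loss} for all $\chi,\zeta\ge0$. By \eqref{eq:Appell} and $f(U)\ge aU-C_fU^2$,
\begin{equation}\label{eq:subsolution}
 U_t\le\Delta U+\ip{2\rho+\beta}{\nabla U}+f(U)\quad\text{wherever }U>0 .
\end{equation}

\emph{Step 4: comparison.} At $t=1$ we have $\eps\ge1$, so $w\le C\eta$. Also $N(H,1)\le e^{a-|H|^2/4}$ on $\cch$. By \eqref{eq:tails}, we can fix $\eta$, independently of the pair, so that $U(H(x),1)\le u(x,2)$ on $X$.

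The function $U(H(x),t)$ is continuous on $X\times[1,t_0]$ and tends to zero uniformly at spatial infinity. Where it is positive, we have $H(x)\in\ch$. There it is a classical subsolution of \eqref{eq:KPP}, by \eqref{eq:radial} and \eqref{eq:subsolution}. Take $\lambda>\max|f'|$. A positive maximum of $e^{-\lambda t}[U(H(x),t)-u(x,t+1)]$ would be attained at a point where $U>0$ and $t>1$, which is impossible. Hence $U(H(x),t)\le u(x,t+1)$ for $1\le t\le t_0$.

Finally take $t=t_0$ and $H=H_0+2\rho$. Then $s=\sigma_0$, $\eps=1$, $Y=Z_0+\sigma_0\rho$ and $h(Y)=F=Q$. So $w=m(\sigma_0)Qe^{-|\rho|^2/12}\ge C^{-1}Q$. By \eqref{eq:grad}, $N(H_0+2\rho,t_0)\ge C^{-1}N_0$, and the proposition follows.
\end{proof}

\subsection{The level positions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\in\cch$ have large norm, and put $\omega=H/|H|$, $c=c(\omega)$ and $\nu=\nu(\omega)$. We have $c\asymp\nu\asymp1$ and $\Lambda(H)\asymp\log|H|$, uniformly in $\omega$. Consider
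\[
 \Phi(t)=t\bigl(a-q(H/t)\bigr)=(a-|\rho|^2)t-\ip\rho H-\frac{|H|^2}{4t}.
\]
By \eqref{eq:speed}, $\Phi(|H|/c)=0$ and $\Phi'(|H|/c)=a-|\rho|^2+c^2/4=c\nu$. Also $|\Phi''(t)|\le C/|H|$ when $t\asymp|H|$.

Fix $A\ge0$, and take $H_0=H$ and $t_0=T(H)-A$. By \eqref{eq:T} and Taylor's formula,
\[
 t_0(a-b)=\Phi(t_0)=\Lambda(H)-c\nu A+o(1)\quad\text{as }|H|\to\infty,
\]
uniformly in $\omega$. For large $|H|$ the pair $(H,t_0)$ is therefore admissible, with $C_*$ independent of $A$. By Lemma~\ref{lem:exponents}, replacing $p_I(b)$ by $p_I(a)$ changes the integral in \eqref{eq:product} by $O(|H|^{-1}\log^2|H|)$. Lemma~\ref{lem:product} thus gives
\[
 \log Q=-\Lambda(H)+\frac\ell2\log(1+|H|)+O(1).
\]
Since $\log N_0=\Phi(t_0)-\frac\ell2\log t_0$ and $t_0\asymp|H|$, we obtain
\begin{equation}\label{eq:calibration}
 \bigl|\log(N_0Q)+c\nu A\bigr|\le C_0\quad\text{for }|H|\ge R(A).
\end{equation}
The constant $C_0$ depends neither on $A$ nor on $C_*$. Enlarge $C_*$ so that $C_*\ge e^{C_0}$.

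\emph{Outer inclusion.} By \eqref{eq:calibration} and Proposition~\ref{prop:upper}, there is a fixed $A$ such that
\[
 u\bigl(x,T(H(x))-A-1\bigr)\le\tfrac12\quad\text{when }|H(x)|\text{ is large}.
\]
Let $\eta=\min\{\theta,1/4\}$. For such $x$, Lemma~\ref{lem:amplify} shows that $u(x,t)<\eta$ whenever $1\le t\le T(H(x))-A-1-t_\eta$. By \eqref{eq:tails}, the same inequality holds for $0<t\le1$ when $|H(x)|$ is large. The remaining points $x$ form a bounded set, on which $T(H(x))$ is bounded. This proves the second inclusion in \eqref{eq:main}.

\emph{Inner inclusion.} Take $A=0$. Write $x=\kappa\exp_oH$ with $\kappa\in K$, and put $x'=\kappa\exp_o(H+2\rho)$. Then $\dist(x,x')=2|\rho|$. By \eqref{eq:calibration} and Proposition~\ref{prop:lower}, there is a fixed $\eta_0\in(0,1)$ with $u(x',T(H)+1)\ge\eta_0$ for large $|H|$. Apply Lemma~\ref{lem:amplify} with $\eta=\min\{\eta_0,1-\theta\}$. It gives $u(x,t)\ge\theta$ for all $t\ge T(H)+1+t_\eta$. Points with bounded $|H|$ are covered by Proposition~\ref{prop:threshold}(ii).
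\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Part (ii) was proved in Lemma~\ref{lem:exponents}. For a fixed unit vector $\omega$, there is $C_\omega$ such that $I(r\omega,r')=I(\omega)$ for $0\le r'<r/C_\omega$. Hence
\begin{equation}\label{eq:T-ray}
 T(r\omega)=\frac1{c(\omega)}\Bigl(r+\frac{\ell/2+p_{I(\omega)}}{\nu(\omega)}\log(1+r)\Bigr)+O_\omega(1).
\end{equation}
The leading expression increases with $r$, with derivative comparable to one, and its inverse is $m_\omega(t)+O(1)$. Part (i) now follows from Theorem~\ref{thm:main}.

Put $\omega_-=\rho/|\rho|$. This direction is regular, and $\nu(\omega_-)=\sqrt a$, $c(\omega_-)=2(\sqrt a-|\rho|)$. By Theorem~\ref{thm:main} and \eqref{eq:T-ray}, parts (iii) and (iv) follow once we show that
\begin{equation}\label{eq:extremes}
 T(r\omega_+)-C\le T(r\omega)\le T(r\omega_-)+C
\end{equation}
for all large $r$ and all unit vectors $\omega\in\cch$.

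The functions $c$ and $\nu$ depend smoothly on $y=\ip\rho\omega$, and $\mathrm d(1/c)/\mathrm dy=1/(c\nu)\asymp1$. Let $\omega,\omega'$ be unit vectors with $y\ge y'$. A change from $y'$ to $y$ in the factor $1/(c\nu)$ alters $T$ by $O((y-y')\log r)$. Therefore, for large $r$,
\begin{equation}\label{eq:T-difference}
 T(r\omega)-T(r\omega')\ge C^{-1}r(y-y')-C|\Lambda(r\omega)-\Lambda(r\omega')| .
\end{equation}

For the upper bound in \eqref{eq:extremes}, apply \eqref{eq:T-difference} to the pair $(\omega_-,\omega)$. If $\omega$ lies in a small fixed neighbourhood of $\omega_-$, then $r\omega$ is at distance at least $r/C$ from every wall. So $\Lambda(r\omega)-\Lambda(r\omega_-)$ is bounded. Outside this neighbourhood we have $|\rho|-y\ge C^{-1}$, and the linear term dominates.

For the lower bound, let $y_+$ be the minimum of $\ip\rho\omega$. We claim that
\begin{equation}\label{eq:linear-growth}
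 y-y_+\ge C^{-1}\dist(\omega,\mathcal F).
\end{equation}
If $d_0\ge1$, then $y_+=0$, the set $\mathcal F$ is the unit sphere of $\R^{d_0}$, and $I(\omega)=\Pi$ on $\mathcal F$. The claim holds because $\rho$ is a combination of the simple roots with positive coefficients.

If $d_0=0$, let $e_1,\dots,e_\ell$ be unit vectors along the edges of $\cch$. Write $\omega=\sum x_ie_i$ with $x_i\ge0$, let $x_j\ge1/\ell$ be the largest coefficient, and put $x_*=\sum x_i\in[1,C]$. Then
\[
 x_*^2-1=\sum_{i\ne i'}x_ix_{i'}\bigl(1-\ip{e_i}{e_{i'}}\bigr)\ge C^{-1}\sum_{i\ne j}x_i\ge C^{-1}|\omega-e_j| .
\]
With $y_0=\min_i\ip\rho{e_i}>0$, we have
\[
 y-y_0=\sum_ix_i\bigl(\ip\rho{e_i}-y_0\bigr)+y_0(x_*-1).
\]
It follows that $y_+=y_0$ and that $\mathcal F$ is a subset of $\{e_1,\dots,e_\ell\}$. If $e_j\in\mathcal F$, the last term gives \eqref{eq:linear-growth}. Otherwise the term $i=j$ gives it. In both cases $d_0\ge1$ and $d_0=0$, every element of $\mathcal F$ is singular when $\ell\ge2$.

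Let $\omega'\in\mathcal F$ be nearest to $\omega$. The integrands defining $\Lambda(r\omega)$ and $\Lambda(r\omega')$ differ only on $|\Pi|$ intervals, each of length at most $r|\omega-\omega'|$. Hence
\[
 |\Lambda(r\omega)-\Lambda(r\omega')|\le C\log(1+r|\omega-\omega'|).
\]
Together with \eqref{eq:T-difference} and \eqref{eq:linear-growth}, this gives $T(r\omega)\ge T(r\omega')-C$. The error in \eqref{eq:T-ray} is uniform on $\mathcal F$, since either $\mathcal F$ is finite or the error vanishes there. The functions $c$ and $\nu$ are constant on $\mathcal F$, so the choice of $\omega_+$ gives $T(r\omega')\ge T(r\omega_+)-C$. This proves \eqref{eq:extremes}.
\end{proof}

\begingroup
\small
\begin{thebibliography}{99}
\bibitem{AMPP} E. Alvarez, M. Murillo-Arcila, R. Ponce and J. C. Pozo, Logarithmic Bramson correction for Fisher--KPP equations on homogeneous trees, arXiv:2609.33805.
\bibitem{Ancona} A. Ancona, Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien, \emph{Ann. Inst. Fourier} 28 (1978), 169--213.
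\bibitem{ABJ} J.-P. Anker, P. Bougerol and T. Jeulin, The infinite Brownian loop on a symmetric space, \emph{Rev. Mat. Iberoam.} 18 (2002), 41--97.
\bibitem{AJ} J.-P. Anker and L. Ji, Heat kernel and Green function estimates on noncompact symmetric spaces, \emph{Geom. Funct. Anal.} 9 (1999), 1035--1091.
\bibitem{AO} J.-P. Anker and P. Ostellari, The heat kernel on noncompact symmetric spaces, \emph{Amer. Math. Soc. Transl. Ser. 2} 210 (2003), 27--46.
\bibitem{APZ} J.-P. Anker, E. Papageorgiou and H.-W. Zhang, Asymptotic behavior of solutions to the heat equation on noncompact symmetric spaces, arXiv:2112.01323.
\bibitem{Appell} P. Appell, Sur l'\'equation $\partial^2z/\partial x^2-\partial z/\partial y=0$ et la th\'eorie de la chaleur, \emph{J. Math. Pures Appl.} 8 (1892), 187--216.
\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.
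\bibitem{BS} R. Ba\~nuelos and R. G. Smits, Brownian motion in cones, \emph{Probab. Theory Related Fields} 108 (1997), 299--319.
\bibitem{BGKM} J. Berestycki, C. Graham, Y. H. Kim and B. Mallein, KPP traveling waves in the half-space, arXiv:2305.17057.
\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.
\bibitem{Caffarelli} L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. Part I, \emph{Rev. Mat. Iberoam.} 3 (1987), 139--162.
\bibitem{Dahlberg} B. E. J. Dahlberg, Estimates of harmonic measure, \emph{Arch. Rational Mech. Anal.} 65 (1977), 275--288.
\bibitem{Fisher} R. A. Fisher, The wave of advance of advantageous genes, \emph{Ann. Eugenics} 7 (1937), 355--369.
\bibitem{Gartner} J. G\"artner, Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities, \emph{Math. Nachr.} 105 (1982), 317--351.
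\bibitem{GGQ} M. M. Gonz\'alez, I. Gonz\'alvez and F. Quir\'os, Traveling-wave behavior for Fisher-KPP equations in the hyperbolic space, arXiv:2605.04661.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, \emph{Netw. Heterog. Media} 8 (2013), 275--289.
\bibitem{Helgason} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{Hu} Y. Hu, Periodic KPP equations in hyperbolic space, arXiv:2611.02923.
\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou, S\'er. A} 1 (1937), 1--25.
\bibitem{MPT} H. Matano, F. Punzo and A. Tesei, Front propagation for nonlinear diffusion equations on the hyperbolic space, \emph{J. Eur. Math. Soc.} 17 (2015), 1199--1227.
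\bibitem{RRR} J.-M. Roquejoffre, L. Rossi and V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher-KPP equations, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7265--7290.
\end{thebibliography}
\endgroup
\end{document}
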